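\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Maximum volume polytopes in high dimensions]{On maximum volume polytopes inscribed in high-dimensional spheres}
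\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the maximum volume problem for polytopes with $N$ vertices in the unit ball of $\R^d$ asymptotically, throughout the range $d\to\infty$, $N/d\to\infty$. If $R$ is the radius of a ball with the same volume as the maximizer, then a hyperplane at distance $R$ from the origin cuts off a fraction $(1+o(1))\,d/(eN)$ of the unit sphere. Consequently, random polytopes are asymptotically optimal: no choice of $N$ vertices gives a larger volume than $(1+o(1))N$ independent uniform points give on average. We deduce a three-term form of the B\'ar\'any--F\"uredi, Carl--Pajor and Gluskin bound, an asymptotic formula for the maximum volume with exponentially many vertices, and an asymptotic formula for the number of vertices needed to fill a fixed fraction of the ball. The main tool is a cavity estimate for arbitrary deterministic configurations.
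\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

Let $B^d$ be the Euclidean unit ball in $\R^d$ and $\Sp$ its boundary. We normalize volume so that $\vol(B^d)=1$, and study
\[
V(d,N):=\max\{\vol(\conv\{x_1,\ldots,x_N\}):x_1,\ldots,x_N\in\Sp\}
\]
and the volume radius $R(d,N):=V(d,N)^{1/d}$. Allowing the points to lie inside the ball does not change the maximum.

Exact values are rare. For $d=3$ they are known for a short list of values of $N$, through the work of Fejes T\'oth \cite{Toth}, Berman and Hanes \cite{BH}, Hoehner and Ledford \cite{HL}, and Hoehner \cite{Hoehner}, who recently settled $N=10$ and $N=32$. Korotov \cite{Korotov} settled $(d,N)=(4,120)$, and Horv\'ath and L\'angi \cite{HorvathLangi} treated $N=d+2$.

The high-dimensional problem underlies the lower bounds of Elekes \cite{Elekes} and of B\'ar\'any and F\"uredi \cite{BF87} for the complexity of computing volumes. Elekes proved that $V(d,N)\le N2^{-d}$. B\'ar\'any and F\"uredi \cite{BF88}, Carl and Pajor \cite{CP}, and Gluskin \cite{Gluskin} found that $R(d,N)$ has order $\sqrt{\log(N/d)/d}$ for $2d\le N\le 2^d$. For very large $N$, the order of $1-V(d,N)$ was found by Gordon, Reisner and Sch\"utt \cite{GRS}. For fixed $d$ and $N\to\infty$, this difference is governed by the Delone triangulation number $\mathrm{del}_{d-1}$ \cite{Gruber}. The upper and lower bounds of Mankiewicz and Sch\"utt \cite{MS} for this number differ by a factor $1+O(d^{-1}\log d)$, which amounts to a factor of order $d$ in the number of vertices.

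The natural competitor is the convex hull $P_{d,N}$ of $N$ independent uniform points on $\Sp$, whose volume has been studied in detail \cite{Muller,KTT,BKT}. The survey \cite{PSW} describes how close random approximation was known to come to best approximation. We show that the gap closes for every superlinear number of vertices.

Let $\capp(h)$ be the normalized surface measure of $\{x\in\Sp:\ip{x}{u}\ge h\}$, where $u\in\Sp$.

\begin{theorem}\label{mainThm}
If $d\to\infty$ and $N/d\to\infty$, then
\[
N\capp\big(R(d,N)\big)=(1+o(1))\,\frac{d}{e}.
\]
The same holds with $(\E\vol(P_{d,N}))^{1/d}$ in place of $R(d,N)$.
\end{theorem}

There is no further restriction on $N$. The ratio $N/d$ may grow arbitrarily slowly or arbitrarily fast. Since $\capp$ is strictly decreasing, the following is an immediate consequence.

\begin{theorem}\label{thm:random}
For every $\eps>0$ there is a $K$ such that, for all $d\ge K$ and $N\ge Kd$,
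\[
\E\vol(P_{d,N})\le V(d,N)\le\E\vol\big(P_{d,\lceil(1+\eps)N\rceil}\big).
\]
\end{theorem}

We make Theorem \ref{mainThm} explicit in three regimes. Here $\sim$ means that the ratio tends to $1$ as $d\to\infty$.

\begin{corollary}\label{cor:regimes}
\begin{itemize}
\item[(i)] If $N/d\to\infty$ and $\log N=o(\sqrt d)$, then
\[
d\,R(d,N)^2=2\log\frac Nd-\log\log\frac Nd+2-\log(4\pi)+o(1).
\]
\item[(ii)] If $\alpha>0$ is fixed and $N\sim e^{\alpha d}$, then
\[
V(d,N)\sim\E\vol(P_{d,N})\sim(1-e^{-2\alpha})^{d/2}
\left(\frac{e^{2+2\alpha}}{2\pi(1-e^{-2\alpha})\,d^3}\right)^{\frac{1}{2(e^{2\alpha}-1)}}.
\]
\item[(iii)] If $\theta\in(0,1)$ is fixed, then the least $N$ with $V(d,N)\ge\theta$ satisfies
\[
N\sim\frac{\sqrt{2\pi}}{e\sqrt\theta}\,d^{3/2}\left(\frac{d}{2\log(1/\theta)}\right)^{(d-1)/2}.
\]
\end{itemize}
\end{corollary}

The hypothesis $N/d\to\infty$ cannot be dropped. The regular cross-polytope has volume radius asymptotic to $\sqrt{2e/(\pi d)}$, so $2d\capp(R(d,2d))<0.19\,d$ for large $d$. Our proof gives no rate of convergence, and it does not identify the maximizers.

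\subsection{Overview of the methods}

The lower bound comes from an exact formula for $\E\vol(P_{d,N})$. For the upper bound, we fix a direction and study the height of the polytope above a Gaussian point of a hyperplane orthogonal to that direction. Proposition \ref{prop:local} bounds this height by a \emph{linear} statistic of the vertices, whose average over all directions does not depend on the configuration. Urysohn's inequality then gives the volume bound.

The height is the value of a linear program. We deform that program until it becomes a linear statistic, and control the derivative along the deformation by Gaussian integration by parts. This leaves one quantity to estimate, namely the response of the weight of a vertex to a displacement in its own direction. Lemma \ref{lem:cavity} shows that this response is asymptotically at most the value that the cavity method predicts for independent points. This lemma is the core of the paper.

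The argument draws on several known ideas. Interpolation, the cavity (leave-one-out) method, and the principle that negative overlaps are negligible come from spin glass theory \cite{MPV,TalagrandBook}, where they are applied to random data. Conditioning on part of the Gaussian noise is in the spirit of Eldan's stochastic localization \cite{Eldan}. Restricting to spread-out convex combinations is related to the metronoids of Huang and Slomka \cite{HS}.

Section \ref{sec:lemmas} contains the geometric lemmas and the statement of Proposition \ref{prop:local}. We prove Theorem \ref{mainThm} and Corollary \ref{cor:regimes} in Section \ref{sec:main-proof}, and Proposition \ref{prop:local} in Section \ref{sec:local}. The cavity estimate is proved in Appendix \ref{sec:appendix}.

\section{Background and notation}\label{sec:background}

We write $|x|$ for the Euclidean norm, $t_+=\max\{t,0\}$, $P_E$ for the orthogonal projection onto a subspace $E$, $v\otimes v$ for the matrix $vv^\top$, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. Inequalities between symmetric matrices are in the semidefinite order. The letter $Z$ denotes a standard normal variable.

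Urysohn's inequality \cite{Schneider} is used in the following form. If $h$ is a bounded measurable function on $\Sp$ with mean $\bar h$, then
\begin{equation}\label{eq:urysohn}
\vol\{p:\ip pu\le h(u)\text{ for all }u\in\Sp\}\le(\bar h)_+^d .
\end{equation}

Let $g\sim N(0,\sigma I)$ and let $F$ be Lipschitz. We use Gaussian integration by parts and the Poincar\'e and logarithmic Sobolev inequalities \cite{BGL}:
\[
\E[gF]=\sigma\E\nabla F,\qquad
\operatorname{Var}F\le\sigma\E|\nabla F|^2,\qquad
\E\Big[F^2\log\frac{F^2}{\E F^2}\Big]\le2\sigma\E|\nabla F|^2 .
\]
For a Lipschitz vector field $w$, the first identity and Bessel's inequality give
\begin{equation}\label{eq:bessel}
\|\E\,Dw\|_{\HS}^2\le\E|w|^2/\sigma .
\end{equation}
Talagrand's inequality \cite{TalagrandT2} states that a probability measure of relative entropy $H$ with respect to $N(0,\sigma I)$ is at quadratic Wasserstein distance at most $\sqrt{2\sigma H}$ from it. In particular, its mean has norm at most $\sqrt{2\sigma H}$, and every closed set $\mathcal B$ satisfies
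\begin{equation}\label{eq:T2}
\E\dist(g,\mathcal B)^2\le2\sigma\log\big(1/\Prob(g\in\mathcal B)\big).
\end{equation}

\section{Lemmas}\label{sec:lemmas}

In Subsections \ref{sub:caps}--\ref{sub:spread} and in Section \ref{sec:main-proof}, we assume that $d\to\infty$ and $N/d\to\infty$. Define $r\in(0,1)$ by $N\capp(r)=d$, and set
\[
n:=d-2,\qquad \Delta:=\frac{1-r^2}{nr^2},\qquad r_x:=r(1+x\Delta).
\]
Since $\capp(r)\to0$, we have $r\sqrt d\to\infty$, so $\Delta\to0$. Note also that
\begin{equation}\label{eq:one-minus-r}
1-r\le(1-r)/r\le n\Delta .
\end{equation}
We will show that both radii in Theorem \ref{mainThm} equal $r_{1+o(1)}$.

\subsection{Spherical caps}\label{sub:caps}

The height $\ip Xu$ of a uniform point $X\in\Sp$ has density $c_d(1-h^2)^{(d-3)/2}$, where $c_d\sim\sqrt{d/(2\pi)}$. Hence the mean height $m(h):=\E[\ip Xu\mid\ip Xu\ge h]$ satisfies
\begin{equation}\label{eq:mean-height}
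m(h)\capp(h)=\frac{c_d}{d-1}(1-h^2)^{(d-1)/2}.
\end{equation}

\begin{lemma}\label{lem:caps}
Let $\varrho$ be $N/n$ times the density of $(\ip Xu-r)/(r\Delta)$. Then $\varrho(x)\to e^{-x}$ for every $x$, and eventually $\varrho(x)\le2e^{-x+|x|/4}$ for all $x$. Moreover, for fixed $x$,
\[
N\capp(r_x)\sim de^{-x}\qquad\text{and}\qquad m(r_x)=r_{x+1+o(1)}.
\]
\end{lemma}

\begin{proof}
We have $\varrho(x)/\varrho(0)=\big(1-(2x+x^2\Delta)/n\big)_+^{(n-1)/2}$. This tends to $e^{-x}$ and is at most $e^{-(1-1/n)x}$. Since $\int_0^\infty\varrho=d/n$, dominated convergence gives $\varrho(0)\to1$, and then the last two assertions.
\end{proof}

\subsection{The volume of a random polytope}

\begin{lemma}\label{lem:random}
We have $\E\vol(P_{d,N})\ge r^d\exp((1-o(1))d\Delta)$.
\end{lemma}

\begin{proof}
By the spherical Blaschke--Petkantschin formula \cite{Miles}, the distance $h$ from the origin to the hyperplane through $d$ independent uniform points of $\Sp$ has density proportional to $(1-h^2)^{(d^2-2d-1)/2}$. Moreover, the $(d-1)$-volume of their convex hull is $(1-h^2)^{(d-1)/2}$ times a variable independent of $h$. Summing the signed volumes of the cones over the facets, we get
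\[
\E\vol(P_{d,N})=c_d'\binom Nd\int_{-1}^1h(1-h^2)^{(d^2-d-2)/2}(1-\capp(h))^{N-d}\,dh,
\]
with $c_d'$ independent of $N$; compare \cite{KTT}. Let $H$ be the $d$th largest of $N$ independent heights, so that $\capp(H)$ has the Beta$(d,N-d+1)$ law. By \eqref{eq:mean-height}, the formula becomes
\[
\E\vol(P_{d,N})=\E\,\Gamma(H),\qquad \Gamma(h):=h\,m(h)^{d-1},
\]
where the constant factor is seen to be $1$ by letting $N\to\infty$.

Fix $\eps>0$ and put $\rho=r_{-\eps}$. Lemma \ref{lem:caps} gives $\Gamma(\rho)=r^d\exp((1-\eps+o(1))d\Delta)$. Together with Chernoff's bound, it also gives $\Prob(H<\rho)\le e^{-cd}$ with $c=c(\eps)>0$. The function $\Gamma$ increases on $[0,1]$ and is everywhere at least $-m(0)^{d-1}\ge-\Gamma(\rho)/\rho$. Thus
\[
\E\Gamma(H)\ge\Gamma(\rho)\big(1-2\sqrt d\,e^{-cd}\big),
\]
which suffices when $\Delta\ge d^{-4}$.

When $\Delta<d^{-4}$, we have $\Gamma(\rho)\to1$ by \eqref{eq:one-minus-r}. The ratio $\capp(h)/(1-h)$ decreases from $1/2$ on $[0,1)$ and is at least $1/4$ for $h<0$. Hence, for $h\le r$,
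\[
1-\Gamma(h)\le d(1-h)\le2d(1-r)\frac{\capp(h)}{\capp(r)}.
\]
Since $\E\capp(H)^2\le2\capp(r)^2$, the Cauchy--Schwarz inequality yields
\[
\E\Gamma(H)\ge\Gamma(\rho)-3d^2\Delta e^{-cd/2}=\Gamma(\rho)(1-o(d\Delta)).
\]
As $\eps$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Spread-out convex combinations}\label{sub:spread}

Let $\mathcal M$ be the set of coefficient vectors $\mu=(\mu_i)$ with
\[
\mu_i\ge0,\qquad\sum_i\mu_i\le n,\qquad\sum_i\mu_i^3\le7n .
\]
By the Cauchy--Schwarz inequality, these also satisfy $\sum_i\mu_i^2\le3n$.

\begin{lemma}\label{lem:spread}
Let $x_1,\ldots,x_N\in\Sp$, and set
\[
P:=\conv\{0,x_1,\ldots,x_N\},\qquad
P^\flat:=rB^d\cup\Big\{\frac1n\sum_i\mu_ix_i:\mu\in\mathcal M\Big\}.
\]
Then $\vol(P\setminus P^\flat)\le C\Delta\vol(P)$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Dissect $P$ into simplices spanned by the origin and $d$ of the $x_i$. A uniform point of such a simplex is $\rho\sum_i\lambda_ix_i$, where $\Prob(\rho\le r)=r^d$ and $\lambda$ is independent of $\rho$. The vector $\lambda$ consists of $d$ independent standard exponential variables divided by their sum. These variables have third moment $6$, so Markov's inequality for fourth moments gives $\Prob(\sum_i\lambda_i^3>7/n^2)\le Cd^{-2}$. The point belongs to $P^\flat$ unless this event occurs and $\rho>r$. Finally, $1-r^d\le d^2\Delta$ by \eqref{eq:one-minus-r}.
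\end{proof}

\subsection{The local inequality}

Here $n\ge1$ is arbitrary and $T\ge8$. A finite family of triples $(v_i,a_i,\nu_i)\in\R^n\times\R\times\R$ is \emph{admissible} if
\[
\max\{1,|v_i|^2\}\le\nu_i\le1+(1+|a_i|)/T^3\quad\text{for all }i.
\]
Put $\ell_i(y):=a_i+\ip{v_i}y$. For $x\in\R$, let $\mathcal B(x)$ be the compact set of points $y=\sum_i\mu_iv_i$ with $\mu\in\mathcal M$ and $\sum_i\mu_i\ell_i(y)\ge xn$. We call $x$ a \emph{ceiling} if $\mathcal B(x)$ has $N(0,TI)$-measure at most $e^{-n/T^3}$.

For a function $F$ on $\R$, define the linear statistic
\[
\Phi(F):=\frac1n\sum_i\E F\big(a_i+\sqrt{T\nu_i}\,Z\big),
\]
and let $\Phi^*(F)$ be the part of this sum with $|a_i+T|>T^{2/3}$. These statistics do not involve the $v_i$. If $F$ is convex and $y\sim N(0,TI)$, then $\E\sum_iF(\ell_i(y))\le n\Phi(F)$. We will use the convex function
\[
\chi(x):=e^{2x}\quad(x\le0),\qquad\chi(x):=(1+x)^2\quad(x\ge0).
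\]

\begin{prop}\label{prop:local}
\begin{itemize}
\item[(i)] For every admissible family, $2\Phi(\chi)^{1/2}+1$ is a ceiling.
\item[(ii)] For every $\eps\in(0,1)$ there is a convex function $\psi$, with $0\le\psi\le C_\eps\chi$ and $\int\psi(x)e^{-x}dx\le1+\eps$, which has the following property. If $M\ge1$ and $T\ge T_0(\eps,M)$, then $\Phi(\psi)+\eps$ is a ceiling for every admissible family, in any dimension, with $\Phi(\chi)\le M$ and $\Phi^*(\chi)\le1/T$.
\end{itemize}
\end{prop}

We prove this in Section \ref{sec:local}.

\section{Proof of Theorem \ref{mainThm}}\label{sec:main-proof}

\subsection{The upper bound}

Let $x_1,\ldots,x_N\in\Sp$ be arbitrary, and let $P$ and $P^\flat$ be as in Lemma \ref{lem:spread}. We fix $\eps\in(0,1)$, then a large $M$, then a large $T$, and finally let $d\to\infty$. All estimates are uniform in the $x_i$.

\subsubsection{Step 1: A ceiling in every direction}

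For $u\in\Sp$ and an $n$-dimensional subspace $L\subset u^\perp$, set
\[
b_i:=\frac{\ip{x_i}u-r}{r\Delta},\quad a_i:=b_i-\frac T2,\quad
v_i:=\frac{P_Lx_i}{\sqrt{1-r^2}},\quad
\nu_i:=\max\Big\{1,\frac{1-\ip{x_i}u^2}{1-r^2}\Big\}.
\]
We have $\nu_i-1\le2|b_i|/(nr)$ and $nr\to\infty$, so this family is admissible for large $d$. Its statistics depend only on $u$.

Let $u$ be uniform on $\Sp$. Then each $b_i$ has density $n\varrho/N$, and $\nu_i\to1$ for fixed $b_i$. The terms of $\Phi(\chi)$ are $O_T(e^{3a_i/2})$ for $a_i\le0$ and $O_T((1+a_i)^2)$ for $a_i\ge0$. By Lemma \ref{lem:caps} and dominated convergence, for $F\in\{\chi,\psi\}$,
\[
\E_u\Phi(F)\to\int e^{-a-T/2}\,\E F(a+\sqrt TZ)\,da=\int F(x)e^{-x}dx .
\]
In the same way, for large $T$,
\[
\E_u\Phi^*(\chi)\to\int\chi(x)e^{-x}\,\Prob\big(|x+\sqrt TZ|>T^{2/3}\big)\,dx<T^{-2}.
\]
Thus, the hypotheses of Proposition \ref{prop:local}(ii) fail on a set of directions of measure at most $C/M+1/T$, where $C$ is absolute. Put $x(u):=2\Phi(\chi)^{1/2}+1$ on this set and $x(u):=\Phi(\psi)+\eps$ elsewhere. Then $x(u)\ge0$ is a ceiling for every choice of $L$. By the Cauchy--Schwarz inequality, $\E_ux(u)\le1+4\eps$ if $M$, $T$ and $d$ are large. Define
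\[
h(u):=r\big(1+\Delta(x(u)+\eps-T/2)\big),\qquad
D(p):=\sup_{u\in\Sp}\big(\ip pu-h(u)\big),
\]
and $W_\xi:=\{p:D(p)\le\xi\}$.

\subsubsection{Step 2: Gaussian smoothing}

Let $g\sim N(0,\beta^2I_d)$, where $\beta^2:=T\Delta r^2/n$. Fix $p_0\in\R^d$ and $u\in\Sp$, and choose $L$ orthogonal to both. Set
\[
p:=p_0-g,\qquad y:=\frac{nP_Lp}{\sqrt{1-r^2}},\qquad\xi:=\ip gu .
\]
Then $y\sim N(0,TI)$ in $L$, and $\xi\sim N(0,\beta^2)$ is independent of $y$. Outside a set of $y$ of probability at most $e^{-cd}$, where $c=c(\eps,T)>0$, we have $y\notin\mathcal B(x(u))$ and $|y|^2\ge(T-\eps)n$.

For such $y$, the condition $p\in P^\flat$ implies $\ip pu\le h(u)$. Indeed, if $p=\frac1n\sum_i\mu_ix_i$ with $\mu\in\mathcal M$, then $y=\sum_i\mu_iv_i$, so
\[
x(u)>\frac1n\sum_i\mu_i\ell_i(y)\ge\frac{\ip pu-r}{r\Delta}-\frac T2+\frac{|y|^2}n .
\]
If instead $|p|\le r$, then $\ip pu^2\le r^2-|P_Lp|^2\le r^2(1-\Delta(T-\eps))$.

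For all $y$, the condition $p\in P^\flat$ implies $\ip pu\le1\le h(u)+\lambda$, where $\lambda:=1-r+Tr\Delta$. Since $\ip pu=\ip{p_0}u-\xi$, letting $\ip{p_0}u-h(u)$ tend to $D(p_0)$ gives
\begin{equation}\label{eq:smoothing}
\Prob(p_0-g\in P^\flat)\le\Prob(p_0\in W_\xi)+e^{-cd}\,\Prob(p_0\in W_{\xi+\lambda}\setminus W_\xi).
\end{equation}
By \eqref{eq:urysohn} and the inequality $(1+t)_+^d\le e^{dt}$,
\begin{equation}\label{eq:main-term}
\E\vol(W_\xi)\le r^d\exp\Big(d\Delta\big(1+5\eps-\tfrac T2\big)+\frac{d^2\beta^2}{2r^2}\Big)
=r^d\exp\big(d\Delta(1+5\eps+T/n)\big).
\end{equation}

\subsubsection{Step 3: The exceptional term}

Suppose first that $n\Delta\le c/10$. By \eqref{eq:one-minus-r}, $\lambda/r\le(n+T)\Delta$, and the computation in \eqref{eq:main-term} gives $\E\vol(W_{\xi+\lambda})\le r^de^{2dn\Delta}$. Since $h\ge r(1-T\Delta)$, Jensen's inequality gives $\E\vol(W_\xi)\ge r^d(1-T\Delta)^d\ge r^d(1-dn\Delta)$. Integrating \eqref{eq:smoothing} over $p_0\in\R^d$, we get
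\[
\vol(P^\flat)\le\E\vol(W_\xi)+3dn\Delta\,e^{2dn\Delta-cd}\,r^d=\E\vol(W_\xi)+o(d\Delta)r^d .
\]

Now suppose that $n\Delta>c/10$. The support function of $P^\flat$ at $u$ is at most
\[
r+2r\Delta\Big(\frac1n\sum_i(b_i)_+^2\Big)^{1/2},
\]
whose mean is $r(1+o(1))$ by Lemma \ref{lem:caps}. Also, $\beta\sqrt d=o(r)$. By \eqref{eq:urysohn}, the set $P^\flat+2\beta\sqrt d\,B^d$ has volume at most $r^de^{o(d)}$. Integrating \eqref{eq:smoothing} over this set, we get
\[
\vol(P^\flat)\,\Prob\big(|g|\le2\beta\sqrt d\big)\le\E\vol(W_\xi)+e^{-cd+o(d)}r^d .
\]
The probability on the left tends to $1$, and in this case errors of size $o(1)$ are $o(d\Delta)$.

In both cases, \eqref{eq:main-term} and Lemma \ref{lem:spread} give $\vol(P)\le r^d\exp((1+6\eps)d\Delta)$ for large $d$. Together with Lemma \ref{lem:random}, this proves
\[
r_{1-o(1)}\le(\E\vol(P_{d,N}))^{1/d}\le R(d,N)\le r_{1+o(1)}.
\]
Theorem \ref{mainThm} now follows from Lemma \ref{lem:caps}. \qed

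\subsection{Proof of Corollary \ref{cor:regimes}}

Let $R$ be either of the two radii. Then $m(R)\sim R$ by Lemma \ref{lem:caps}, so \eqref{eq:mean-height} turns Theorem \ref{mainThm} into
\begin{equation}\label{eq:explicit}
N(1-R^2)^{(d-1)/2}\sim\frac{\sqrt{2\pi}}e\,R\,d^{3/2}.
\end{equation}
In case (i), this gives $dR^2=O(\log N)$, so $dR^4\to0$. With $t=R\sqrt d$ we obtain $(N/d)e^{-t^2/2}\sim\sqrt{2\pi}\,t/e$, and (i) follows by taking logarithms.

In case (ii), put $R_0^2=1-e^{-2\alpha}$ and $1-R^2=e^{-2\alpha}(1+\delta)$. Then \eqref{eq:explicit} gives $\delta=O(d^{-1}\log d)$ and $e^{d\delta/2}\sim\sqrt{2\pi}R_0d^{3/2}e^{-1-\alpha}$. Since $R^2=R_0^2(1-\delta/(e^{2\alpha}-1))$, we obtain (ii).

In case (iii), Elekes' bound gives $N/d\to\infty$. As $R(d,N-1)<\theta^{1/d}\le R(d,N)$, relation \eqref{eq:explicit} holds with $R=\theta^{1/d}$. It remains to note that
\[
(1-\theta^{2/d})^{(d-1)/2}\sim\sqrt\theta\,\big(2\log(1/\theta)/d\big)^{(d-1)/2}.
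\]
This completes the proof. \qed

\section{Proof of the local inequality}\label{sec:local}

From now on $y\sim N(0,TI_n)$, and $\ell_i$ stands for $\ell_i(y)$.

\subsection{Step 0: Set-up and proof of part (i)}

Suppose that $x$ is not a ceiling. Let $y^*=\sum_i\mu_i^*v_i$ be a point of $\mathcal B(x)$ nearest to $y$, with $\mu^*$ as in the definition of $\mathcal B(x)$. By \eqref{eq:T2}, $\E|y-y^*|^2\le2n/T^2$. Moreover,
\begin{equation}\label{eq:nearest}
\sum_i\mu_i^*\ell_i\ge xn+\ip{y^*}{y-y^*}\ge xn-|y|\,|y-y^*|-|y-y^*|^2,
\end{equation}
and the last two terms have total mean at most $n(\sqrt{2/T}+2/T^2)<n$. The left side is at most $(3n\sum_i\chi(\ell_i))^{1/2}$. Taking expectations gives $x<2\Phi(\chi)^{1/2}+1$, which proves (i).

For (ii), choose $s\in[1/2,1)$ with $-\log s\le\eps/3$, and then $t_1>0$ with $(s+t_1)/t_1<1+\eps$. For $0\le t\le t_1$ and $0<\vartheta\le\eps/42$, define
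\[
f_t(\mu):=\frac t2\mu^2+\vartheta(\mu\log\mu+\mu^3),\qquad
\varphi_t(x):=\sup_{\mu\ge0}\big(\mu x-f_t(\mu)\big),\qquad
\zeta_t:=-\log(s+t),
\]
and set $\psi(x):=\varphi_{t_1}(x-\zeta_{t_1})$. As $\vartheta\to0$, the function $\varphi_{t_1}$ tends to $x_+^2/(2t_1)$ and stays below a fixed multiple of $\chi$. We may therefore fix $\vartheta$ so that $\int\psi(x)e^{-x}dx\le1+\eps$.

The function $\varphi_t$ is smooth. If $\mu=\varphi_t'(x)$, then $\varphi_t''(x)=(t+\vartheta/\mu+6\vartheta\mu)^{-1}$. It follows that
\begin{equation}\label{eq:phi}
t\varphi_t''\le1,\qquad\varphi_t''\le C\min\{1,\varphi_t'\},\qquad|\varphi_t'''|\le C\varphi_t''.
\end{equation}
Here and below, $C$ depends only on $\eps$ and $M$.

Assume that (ii) fails for some $M$. Then there is a sequence of admissible families, with $T\to\infty$, $\Phi(\chi)\le M$ and $\Phi^*(\chi)\le1/T$, for which $x=\Phi(\psi)+\eps$ is not a ceiling. The symbol $o(1)$ now refers to this sequence.

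\subsection{Step 1: The interpolation}

Put $\kappa:=(1-s)/s$, and define
\[
J_t(y):=\min_{w\in\R^n}\Big\{\frac\kappa2|w|^2-\ip yw+\sum_i\varphi_t\big(\ell_i(y+w)-\zeta_t\big)\Big\},\qquad
U(t):=\zeta_t+\frac1n\E J_t .
\]
The choice $w=0$ gives
\begin{equation}\label{eq:end}
U(t_1)\le\zeta_{t_1}+\Phi(\psi).
\end{equation}
Inserting $\mu_i^*$ into the definition of $\varphi_t$ and minimizing over $w$ gives
\[
J_t\ge\sum_i\big(\mu_i^*(\ell_i-\zeta_t)-f_t(\mu_i^*)\big)-\frac{|y-y^*|^2}{2\kappa}.
\]
Since $f_0(\mu)\le2\vartheta\mu^3$ and $\zeta_0>0$, it follows from \eqref{eq:nearest} that
\begin{equation}\label{eq:start}
U(0)\ge\Phi(\psi)+\tfrac23\eps-o(1),\qquad \E J_t\ge-Cn\quad(0\le t\le t_1).
\end{equation}

Let $w=w(y)$ be the minimizer. Let $\mu_i$ and $\varphi_i''$ be the values of $\varphi_t'$ and $\varphi_t''$ at $\ell_i(y+w)-\zeta_t$. The optimality condition gives
\begin{equation}\label{eq:optimality}
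\sum_i\mu_iv_i=y-\kappa w,\qquad
J_t=\sum_i\big(\mu_i(\ell_i-\zeta_t)-f_t(\mu_i)\big)-\frac\kappa2|w|^2 .
\end{equation}
Differentiating the first equation shows that the derivative of $y\mapsto y+w(y)$ is
\begin{equation}\label{eq:Q}
Q:=\big((1-s)I+sS\big)^{-1},\qquad\text{where }S:=\sum_i\varphi_i''\,v_i\otimes v_i .
\end{equation}
In particular, $\nabla\mu_i=\varphi_i''Qv_i$. The derivative of $\mu_i$ along $v_i$ is
\[
k_i:=\varphi_i''\ip{v_i}{Qv_i}\in[0,1/s].
\]

\subsection{Step 2: A priori estimates}

Maximizing over $\mu\ge0$, separately for $\ell\le0$ and for $\ell\ge0$, gives
\[
\mu(\ell-\zeta_t)-f_t(\mu)+\tfrac\vartheta2\,\mu(1+|\ell|+\mu^2)\le C\chi(\ell).
\]
Together with \eqref{eq:start} and \eqref{eq:optimality}, this yields
\begin{equation}\label{eq:apriori}
\E|w|^2+\E\sum_i\mu_i(1+|\ell_i|+\mu_i^2)\le Cn .
\end{equation}
Next, $\sum_i(a_i)_+^2\le2Mn$ and $\sum_i\mu_ia_i=\sum_i\mu_i\ell_i-\ip y{y-\kappa w}$. Hence $\E\sum_i\mu_i|a_i|\le CTn$, and admissibility gives
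\begin{equation}\label{eq:norms}
\E\sum_i\mu_i(|v_i|^2-1)_+=o(n).
\end{equation}

For indices with $|a_i+T|\le T^{2/3}$, put $\theta_i:=-a_i/T\in[\frac12,\frac32]$ and $\pi_i:=e^{-a_i^2/(2T)}$. Each of these indices contributes at least $\pi_i/(C\sqrt T)$ to $n\Phi(\chi)$. Thus
\begin{equation}\label{eq:pi}
\sum_i\pi_i\le C\sqrt T\,n,\qquad
\E e^{\theta_i\ell_i}=\pi_i\exp\big(\tfrac12\theta_i^2T(|v_i|^2-1)\big)\le C\pi_i .
\end{equation}
Call $i$ \emph{regular} if $|a_i+T|\le T^{2/3}$ and $|v_i|^2\ge1-T^{-1/2}$. Then $|v_i|\to1$ uniformly over regular $i$. Since $\chi(\ell)\le Ce^{\theta_i\ell}$, the bounds \eqref{eq:pi} and $\Phi^*(\chi)\le1/T$ show that the irregular indices contribute $o(n)$ to $\E\sum_i\chi(\ell_i)$.

Set $\omega_i(y):=\min\{1,e^{2\ell_i(y)}\}$ for regular $i$, and $\omega_i:=0$ otherwise. For random variables $X_i$, write
\[
[X_i]_\mu:=\frac1n\E\sum_i\mu_i(y)X_i,\qquad[X_i]_\omega:=\frac1n\E\sum_i\omega_i(y)X_i .
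\]
For indicators we speak of $\mu$-mass and $\omega$-mass. Both total masses are at most $C$. For $K\ge2$, we have $\mu_i\le K\min\{1,e^{2\ell_i}\}$ unless $\mu_i>\sqrt K$ or $\ell_i<-\frac14\log K$. By \eqref{eq:apriori}, for fixed $K$,
\begin{equation}\label{eq:contiguity}
[X_i]_\mu\le K[X_i]_\omega+\frac C{\log K}+o(1)\qquad\text{whenever }0\le X_i\le1 .
\end{equation}
In particular, the irregular indices have $\mu$-mass $o(1)$.

\subsection{Step 3: The derivative}

We use the following estimate, which is proved in Appendix \ref{sec:appendix}.

\begin{lemma}[Cavity estimate]\label{lem:cavity}
Uniformly in $t\in[0,t_1]$, we have $\big[(k_i-\frac1{s+t})_+\big]_\mu\to0$.
\end{lemma}

Let $F_i:=\mu_i\min\{\mu_i,K\}$. Integration by parts gives $\E[\ip{v_i}yF_i]\le2T\,\E[\mu_ik_i]$. For regular $i$, we have $\ip{v_i}y\ge T-T^{2/3}-|\ell_i|$. Summing over regular $i$ and using \eqref{eq:apriori}, we obtain $\E\sum_iF_i\le2n[k_i]_\mu+o(n)$. Since $\mu_i^2\le F_i+\mu_i^3/K$ and $K$ is arbitrary, Lemma \ref{lem:cavity} yields
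\[
\frac1{2n}\E\sum_i\mu_i^2\le\frac{[1]_\mu}{s+t}+o(1),
\]
uniformly in $t$. Now $\partial_t\varphi_t=-(\varphi_t')^2/2$, so the envelope theorem gives
\[
U'(t)=-\frac{1-[1]_\mu}{s+t}-\frac1{2n}\E\sum_i\mu_i^2\ge-\frac1{s+t}-o(1)=\zeta_t'-o(1).
\]
Integrating and using \eqref{eq:end}, we find that
\[
U(0)\le\zeta_0+\Phi(\psi)+o(1)\le\Phi(\psi)+\tfrac13\eps+o(1).
\]
This contradicts \eqref{eq:start} and proves Proposition \ref{prop:local}. \qed

\appendix
\section{The cavity estimate}\label{sec:appendix}

The idea is as follows. On average over a large part of the noise, $Q$ is close to the identity. We need to know that $\ip{v_i}{Qv_i}$, computed without the $i$th term of $S$, is still at most about $1$ on the rare event that $\mu_i$ is large. Lemma \ref{lem:delete} gives this if large inner products $\ip{v_i}{v_l}$ carry little weight. The rest of the appendix verifies that condition.

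\subsection{Deleting one term from a random matrix}

The notation in this subsection is independent of Section \ref{sec:local}.

\begin{lemma}\label{lem:delete}
For all $A,B\ge1$ and $\delta>0$ there is a $\gamma>0$ with the following property. Let $u_1,\ldots,u_m$ be vectors in a Euclidean space with $\sum_lu_l\otimes u_l\le BI$. Let $h=(h_l)$ be a smooth $B$-Lipschitz function of a standard Gaussian vector, with values in $[0,B]^m$. Put $S_L:=\sum_{l\in L}h_l^2\,u_l\otimes u_l$ and $R_L:=(I+S_{L^c})^{-1}$, and assume that $\E S_{\{1,\ldots,m\}}\le AI$. For $|v|\le2$, set
\[
z_0:=(\E R_\varnothing)^{-1}v,\qquad\eta:=\sum_l\E h_l^2\,\big(|\ip{u_l}v|-\gamma\big)_+^2 .
\]
Then, for each $i$, with probability at least $1-\delta$,
\[
\ip{z_0}{R_{\{i\}}z_0}\le\ip{z_0}v+C_A\sqrt\eta+\delta,
\]
where $C_A$ depends only on $A$.
\end{lemma}

\begin{proof}
Constants $C'$ may depend on $A$ and $B$. Let $\delta_1>0$ be small. For each integer $j\ge1$, choose $\gamma_j\in(0,1)$ with $1/\log(1/\gamma_j)\le\delta_1$ and $(j+1)\gamma_j^2\le\delta_1$.

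\emph{Choice of a set to delete.} The matrices $\bar R_L:=\E R_L$ increase with $L$. By the operator convexity of the inverse, $(1+A)^{-1}I\le\bar R_L\le I$. Start from $L=\{i\}$, and enlarge $L$ whenever adding at most $4(1+A)^2\gamma_{|L|}^{-4}$ indices decreases $\ip v{\bar R_L^{-1}v}$ by more than $\delta_1$. This stops after at most $4(1+A)/\delta_1$ steps, with $|L|\le j_0(A,\delta_1)$. Set
\[
\gamma_*:=\gamma_{|L|},\qquad z:=\bar R_L^{-1}v,\qquad x:=R_Lz,\qquad b_l:=h_l\ip{u_l}x\quad(l\notin L).
\]
Then $\E x=v$, and both $|x|$ and $|b|$ are at most $2(1+A)$.

Let $L'\supset L$ be any enlargement of the permitted size, and put $Y=\bar R_{L'}-\bar R_L$. Since $Y\le\frac A{1+A}\bar R_{L'}$,
\[
\delta_1\ge\ip v{(\bar R_L^{-1}-\bar R_{L'}^{-1})v}=\ip z{(Y-Y\bar R_{L'}^{-1}Y)z}\ge\frac{\ip z{Yz}}{1+A}.
\]
As $R_{L'}-R_L\ge R_LS_{L'\setminus L}R_L$, we obtain
\begin{equation}\label{eq:enlarge}
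\E\sum_{l\in L'\setminus L}b_l^2\le(1+A)\delta_1 .
\end{equation}

\emph{The vector $b$ has no large entries.} The derivative of $x$ is
\begin{equation}\label{eq:Dx}
Dx=-2\sum_{l\notin L}b_l\,R_Lu_l\,(\nabla h_l)^\top .
\end{equation}
Thus $\|Dx\|_{\HS}\le C'$, and the product rule gives $\sum_l|\nabla b_l|^2\le C'$. We sum the logarithmic Sobolev inequalities for the $b_l$ and use $t\log t\ge-1/e$. This gives
\[
\sum_l\E\Big[b_l^2\Big(\log\frac{b_l^2}{\E b_l^2}\Big)_+\Big]\le C' .
\]
If $\E b_l^2<\gamma_*^4$ and $|b_l|>\gamma_*$, the logarithm is at least $1/\delta_1$. There are at most $4(1+A)^2\gamma_*^{-4}$ indices with $\E b_l^2\ge\gamma_*^4$, so \eqref{eq:enlarge} applies to them. Therefore,
\[
\E\sum_lb_l^2\,\one\{|b_l|>\gamma_*\}\le C'\delta_1 .
\]

\emph{Concentration.} Let $H$ be the span of $z$ and the $u_l$ with $l\in L$. We have $|P_HR_Lu_l|^2\le B$ and $\sum_l|P_HR_Lu_l|^2\le B(|L|+1)$. By \eqref{eq:Dx} and the Poincar\'e inequality,
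\begin{equation}\label{eq:concentration}
\E|P_H(x-v)|^2\le4B^2\,\E\sum_lb_l^2|P_HR_Lu_l|^2\le C'\delta_1 .
\end{equation}
Choose $\gamma$ with $j_0\gamma^2\le\delta_1$. Since $\|S_L\|\le B^3$, it follows that
\[
\E\ip x{S_Lx}\le2\,\E\ip v{S_Lv}+C'\delta_1\le4\eta+C'\delta_1 .
\]
Now $(R_L-R_\varnothing)z=R_\varnothing S_Lx$ has norm at most $\ip x{S_Lx}^{1/2}$. Taking expectations bounds $|v-\bar R_\varnothing z|$, and so
\[
|z_0-z|\le(1+A)\sqrt{4\eta+C'\delta_1}.
\]
Finally, $\ip z{R_{\{i\}}z}\le\ip z{R_Lz}=\ip zv+\ip z{P_H(x-v)}$. For small enough $\delta_1$, the lemma follows from \eqref{eq:concentration} and Chebyshev's inequality.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cavity}}

\subsubsection{Step 0: Set-up}

We return to the notation of Section \ref{sec:local}, and let $t$ vary arbitrarily along the sequence. It suffices to prove the convergence along a further subsequence of any given subsequence.

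Realize $y$ as the position at time $T$ of a Brownian motion. For a fixed integer $\sigma$, let $y_\sigma$ be its position at time $T-\sigma$, and let $\E_\sigma$ denote conditioning on the path up to that time. Put $g_\sigma:=y-y_\sigma$ and $y_\sigma':=y_\sigma+g_\sigma'$, where $g_\sigma'\sim N(0,\sigma I)$ is independent of everything else.

We write $X=o_\sigma(1)$ if $\lim_{\sigma\to\infty}\limsup_{T\to\infty}|X|=0$. We say that this holds \emph{uniformly} in a parameter if the supremum over that parameter may be taken between the two limits.

We have $\omega_i\one\{|\ell_i|>\sqrt T\}\le e^{\theta_i\ell_i-\sqrt T/2}$. By \eqref{eq:pi}, it follows that $\ip{v_i}y=(1+o(1))T$ outside $\omega$-mass $o(1)$. Given $y$, the vector $g_\sigma$ is Gaussian with mean $\sigma y/T$ and covariance at most $\sigma I$. Hence
\begin{equation}\label{eq:drift}
\big[\one\{|\ip{v_i}{g_\sigma}-\sigma|>\sigma^{3/5}\}\big]_\omega=o_\sigma(1).
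\end{equation}
By \eqref{eq:contiguity}, the same holds for the $\mu$-mass.

\subsubsection{Step 1: A conditional frame bound}

Put $p_i:=\E_\sigma\mu_i$. Let $\cG$ be the set of regular $i$ such that
\[
|\ell_i(y_\sigma)+\sigma|\le\sigma^{2/3},\qquad
p_i\ge\sigma^{-1}\E_\sigma\omega_i,\qquad
\E_\sigma(\mu_i^3+\mu_i|\ell_i|)\le\sqrt\sigma\,p_i .
\]
By \eqref{eq:drift} and \eqref{eq:apriori}, the complement of $\cG$ has $\mu$-mass $o_\sigma(1)$. For $i\in\cG$, the mean $\E_\sigma\omega_i$ is at least the conditional probability that $\ell_i\ge0$. Thus, for large $\sigma$ and then large $T$,
\begin{equation}\label{eq:p-lower}
p_i\ge\sigma^{-1}\exp(-\sigma/2-2\sigma^{2/3})\ge e^{-\sigma}.
\end{equation}
Consequently, the law of $g_\sigma$ weighted by $\mu_i/p_i$ has relative entropy at most $\sigma/2+3\sigma^{2/3}$. Write its mean as $\sigma m_i$. Talagrand's inequality gives $|m_i|^2\le1+6\sigma^{-1/3}$. Since $\ip{v_i}{g_\sigma}=\ell_i(y)-\ell_i(y_\sigma)$, we also have $\ip{m_i}{v_i}\ge1-2\sigma^{-1/3}$. Therefore, $|m_i-v_i|\le C\sigma^{-1/6}$.

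Let $E$ be the span of the eigenvectors of $\sum_{i\in\cG}p_iv_i\otimes v_i$ with eigenvalues greater than $4$, and put $\Sigma:=\sum_{i\in\cG}p_i|P_Ev_i|^2\ge4\dim E$. Integration by parts gives $p_im_i=\E_\sigma[\varphi_i''Qv_i]$. We take the inner product with $P_Ev_i$, sum over $\cG$, and use $0\le QS\le2I$ and \eqref{eq:phi}. The result is
\[
\Sigma\le2\dim E+C\sum_{i\notin\cG}p_i|v_i|^2+C\sigma^{-1/6}\sum_ip_i .
\]
The first term on the right is at most $\Sigma/2$. Writing $\tilde v_i:=P_{E^\perp}v_i$ and using \eqref{eq:norms}, we conclude that
\begin{equation}\label{eq:frame}
\sum_{i\in\cG}p_i\,\tilde v_i\otimes\tilde v_i\le4I,\qquad
\frac{\E\dim E}n+\big[|P_Ev_i|^2+\one\{i\notin\cG\}(1+|v_i|^2)\big]_\mu=o_\sigma(1).
\end{equation}

\subsubsection{Step 2: Small subspaces carry little mass}

Let $\Pi$ be any random matrix with $0\le\Pi\le I$. If $i\in\cG$ and $\mu_i\le K$, then $\mu_i\le Ke^\sigma p_i$ by \eqref{eq:p-lower}. Hence \eqref{eq:frame} and \eqref{eq:apriori} give
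\[
[\ip{v_i}{\Pi v_i}]_\mu\le o_\sigma(1)+\frac CK+8Ke^\sigma\,\frac{\E\tr\Pi}n .
\]
Thus, there is a function $\varpi$, with $\varpi(\delta)\to0$ as $\delta\to0$, such that
\begin{equation}\label{eq:small-subspace}
\E\tr\Pi\le\delta n\quad\Longrightarrow\quad\limsup_{T\to\infty}\,[\ip{v_i}{\Pi v_i}]_\mu\le\varpi(\delta).
\end{equation}

\subsubsection{Step 3: Negative inner products are negligible}

Let $E_0$ be the span of the eigenvectors of $\sum_{l\text{ regular}}\pi_lv_l\otimes v_l$ with eigenvalues greater than $T$. By \eqref{eq:pi}, $\dim E_0\le Cn/\sqrt T$. By \eqref{eq:small-subspace}, we can choose $\alpha_T\to0$, with $\alpha_T\ge T^{-1/2}$, such that the complement of the deterministic set
\[
\cI:=\{i\text{ regular}:|P_{E_0}v_i|\le\alpha_T/4\}
\]
has $\mu$-mass $o(1)$. For $i\in\cI$, let $\mathcal N_i$ be the set of regular $l$ with $\ip{v_i}{v_l}\le-\alpha_T$. These $l$ satisfy $|\ip{P_{E_0^\perp}v_i}{v_l}|\ge\alpha_T/2$, so $\sum_{l\in\mathcal N_i}\pi_l\le8T/\alpha_T^2\le8T^2$.

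Conditioning on a value $\ip{v_i}y\ge T/2$ lowers the mean of each such $\ell_l$ by at least $\sqrt T/4$, and does not increase its variance. Since $\omega_l\le e^{\theta_l\ell_l}$, the conditional mean of $\sum_{l\in\mathcal N_i}\omega_l$ is at most $CT^2e^{-\sqrt T/8}$. The weight $\omega_i$ depends only on $\ip{v_i}y$. Therefore,
\begin{equation}\label{eq:positivity}
\Big[\one\{i\in\cI\}\min\Big\{1,\sum_{l\in\mathcal N_i}\omega_l(y)\Big\}\Big]_\omega\to0 .
\end{equation}

\subsubsection{Step 4: Monotonicity along a line}

Fix a positive integer $\Lambda$. For nonnegative weights $c=(c_l)$ and regular $i$, define
\[
G:=\Big(I+\frac1\Lambda\sum_lc_l\,v_l\otimes v_l\Big)^{-1},\qquad
\rho_i:=\ip{v_i}{Gv_i},\qquad
\beta_i:=\big(\sqrt{c_l}\,\ip{v_l}{Gv_i}\big)_l .
\]
Then $0\le\rho_i\le2$. Also, $\sum_lc_l\ip{v_l}{Gv}^2\le\Lambda|v|^2$ for all $v$, so $|\beta_i|^2\le2\Lambda$. If $c\ge c'$ coordinatewise, and primes mark the objects built from $c'$, then
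\[
\rho_i'-\rho_i=\frac1\Lambda\sum_l(c_l-c_l')\ip{v_l}{Gv_i}^2+\ip{(G'-G)v_i}{G'^{-1}(G'-G)v_i}.
\]
Since $(\sqrt{c_l}-\sqrt{c_l'})^2\le c_l-c_l'$, this implies
\begin{equation}\label{eq:monotone}
|\beta_i-\beta_i'|^2\le2\Lambda(\rho_i'-\rho_i).
\end{equation}

For a point $x\in\R^n$, write $G(x)$ and $\beta_i(x)$ for the objects built from the weights $\omega_l(x)$. We claim that, after passing to a subsequence,
\begin{equation}\label{eq:cauchy}
\Big[\one\{i\in\cI\}\sup_{\sigma/2\le a,a'\le2\tau}|\beta_i(y-av_i)-\beta_i(y-a'v_i)|^2\Big]_\omega=o_\sigma(1)
\end{equation}
for every $\Lambda$, uniformly in the integer $\tau\ge\sigma$.

To see this, consider the modified weights
\[
\hat c_l(a):=e^{-2a\alpha_T}\,\omega_l(y-av_i)\,\one\{l\notin\mathcal N_i\},
\]
and let $\hat\rho_i(a)$ and $\hat\beta_i(a)$ be built from them. Since $\log\omega_l$ is a nondecreasing $2$-Lipschitz function of $\ell_l$, these weights are nonincreasing in $a$. For the same reason, $\omega_l(y-av_i)\le e^{4a}\omega_l(y)$. By \eqref{eq:positivity}, outside $\omega$-mass $o(1)$ the modification changes $\rho_i$ by $o(1)$, uniformly for $i\in\cI$ and $0\le a\le2\tau$. By \eqref{eq:monotone}, the same is true of $\beta_i$. So it suffices to prove \eqref{eq:cauchy} for $\hat\beta_i$.

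By a diagonal argument, we may assume that $[\one\{i\in\cI\}\hat\rho_i(a)]_\omega$ converges to a limit $\rho_\infty(a)$ for all integers $a\ge0$ and $\Lambda\ge1$. This limit is bounded and nondecreasing in $a$. By \eqref{eq:monotone}, the upper limit of the left side of \eqref{eq:cauchy} is at most $2\Lambda(\sup_a\rho_\infty(a)-\rho_\infty(\lfloor\sigma/2\rfloor))$. This proves the claim.

\subsubsection{Step 5: The vectors $\beta_i$ have no large entries}

For $\gamma>0$, set
\[
X_i^\gamma(x):=\sum_l\big(|\beta_{il}(x)|-\gamma\big)_+^2
\]
for regular $i$, and $X_i^\gamma:=0$ otherwise. This is at most $2\Lambda$, and its square root is a $1$-Lipschitz function of $\beta_i$. We claim that, for each $\Lambda$,
\begin{equation}\label{eq:delocalized}
[X_i^\gamma(y_\sigma')]_\mu=o_\sigma(1)\quad\text{uniformly in }\gamma>0 .
\end{equation}

We first prove this for fixed $\gamma$. Put $z_l:=G(y_\sigma')v_l$ and $\mathcal L:=\{l:\omega_l(y_\sigma')\ge\gamma^2/4\}$. These are independent of $g_\sigma$, and $\E|\mathcal L|\le4Mn/\gamma^2$. If $X_i^\gamma(y_\sigma')>0$, we can choose $l\in\mathcal L$, depending only on $i$ and $y_\sigma'$, with $|\ip{z_l}{v_i}|>\gamma$. The component of $g_\sigma$ orthogonal to $v_i$ is independent of $\omega_i(y)$ and $y_\sigma'$, and its contribution to $\ip{z_l}{g_\sigma}$ is a centered Gaussian of variance at most $2\sigma$. By \eqref{eq:drift}, we therefore have $|\ip{z_l}{g_\sigma}|\ge\gamma\sigma/4$ outside $\omega$-mass $o_\sigma(1)$. By \eqref{eq:contiguity}, the same holds for the $\mu$-mass.

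Let $F$ be the span of all $z_l$ with $l\in\mathcal L$ and $|\ip{z_l}{g_\sigma}|\ge\gamma\sigma/4$. Chebyshev's inequality gives $\E\dim F\le Cn/(\gamma^4\sigma)$. Outside $\mu$-mass $o_\sigma(1)$, the condition $X_i^\gamma(y_\sigma')>0$ implies $|P_Fv_i|\ge\gamma/2$. Now \eqref{eq:small-subspace} proves \eqref{eq:delocalized} for fixed $\gamma$.

To obtain uniformity, we compare $\sigma$ with a much larger integer $\tau$. Let
\[
\cJ:=\{i\in\cI:\E_\tau\omega_i\le\sigma\,\E_\tau\mu_i\}.
\]
Its complement has $\mu$-mass at most $M/\sigma+o(1)$. For $j\in\{\sigma,\tau\}$, resample only the component of $g_j$ along $v_i$, obtaining the point
\[
y_j^{(i)}:=y-\frac{\ip{g_j-g_j'}{v_i}}{|v_i|^2}\,v_i .
\]
Given the path up to time $T-j$ and the value of $\ip{v_i}y$, the points $y_j^{(i)}$ and $y_j'$ have the same law. Hence
\[
[\one\{i\in\cJ\}X_i^\gamma(y_j^{(i)})]_\omega=[\one\{i\in\cJ\}X_i^\gamma(y_j')]_\omega .
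\]
By \eqref{eq:drift}, we have $y_j^{(i)}=y-av_i$ with $j/2\le a\le2j$ outside $\omega$-mass $o_j(1)$. Thus \eqref{eq:cauchy} gives
\begin{align*}
[\one\{i\in\cJ\}X_i^\gamma(y_\sigma')]_\omega
&\le2[\one\{i\in\cJ\}X_i^\gamma(y_\tau')]_\omega+o_\sigma(1)\\
&\le2\sigma[X_i^\gamma(y_\tau')]_\mu+o_\sigma(1),
\end{align*}
uniformly in $\tau$ and $\gamma$. The second line uses the definition of $\cJ$ and the conditional independence of $y$ and $y_\tau'$. For given $\sigma$ and $\gamma$, the case already proved lets us choose $\tau$ so that the first term has upper limit at most $1/\sigma$. Applying \eqref{eq:contiguity}, we obtain \eqref{eq:delocalized}.

\subsubsection{Step 6: Large inner products carry little weight}

For $i\in\cG$, put
\[
\eta_i^\gamma:=\sum_{l\in\cG}p_l\big(|\ip{\tilde v_l}{\tilde v_i}|-\gamma\big)_+^2 .
\]
We claim that
\begin{equation}\label{eq:source}
[\one\{i\in\cG\}\eta_i^\gamma]_\mu=o_\sigma(1)\quad\text{uniformly in }\gamma>0 .
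\end{equation}
Write $y'=y_\sigma'$ and $G=G(y')$. Since $p_l=\E_\sigma\mu_l(y')$, the left side equals
\[
\frac1n\E\sum_{i,l\in\cG}p_i\,\mu_l(y')\big(|\ip{v_l}{\tilde v_i}|-\gamma\big)_+^2 .
\]
By \eqref{eq:frame} and \eqref{eq:apriori}, the terms with $\mu_l(y')>K$ or $\omega_l(y')<1/K$ contribute at most $C/\log K$. For the others, $\mu_l(y')\le K^2\omega_l(y')$, and we use the decomposition
\[
\ip{v_l}{\tilde v_i}=\ip{(I-G)v_l}{\tilde v_i}-\ip{v_l}{GP_Ev_i}+\ip{v_l}{Gv_i}.
\]
We sum the square of the first term over $i$ by \eqref{eq:frame}, and that of the second over $l$ as in Step 4. As $y'$ has the law of $y$, these terms contribute at most
\[
12\big[|(I-G(y))v_i|^2\big]_\mu+3K^2\Lambda\big[|P_Ev_i|^2\big]_\mu+3K^2\big[X_i^{\gamma/\sqrt K}(y')\big]_\mu .
\]
The last two summands are $o_\sigma(1)$ uniformly in $\gamma$. Since $\E\tr(I-G(y))^2\le2Mn/\Lambda$, the first has upper limit at most $12\varpi(2M/\Lambda)$. As $K$ and $\Lambda$ are arbitrary, \eqref{eq:source} follows.

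\subsubsection{Step 7: Conclusion}

Let $Q_E$ be the inverse of the compression of $Q^{-1}$ to $E^\perp$, and let
\[
\tilde Q:=\Big((1-s)I+s\sum_{l\in\cG}\varphi_l''\,\tilde v_l\otimes\tilde v_l\Big)^{-1}\quad\text{on }E^\perp .
\]
Extend both by zero on $E$. Then $Q-Q_E=Q^{1/2}\Pi Q^{1/2}$ for an orthogonal projection $\Pi$ of rank $\dim E$. Also, $Q_E\le\tilde Q$, and $\tr(\tilde Q-Q_E)\le C\sum_{l\notin\cG}\mu_l|v_l|^2$. All three matrices have norm at most $1/(1-s)$. By \eqref{eq:frame}, it follows that $\E\|\tilde Q-Q\|_{\HS}^2=o_\sigma(1)n$. Since $Q=I+Dw$, the bounds \eqref{eq:bessel} and \eqref{eq:apriori} give $\E\|\E_\sigma Q-I\|_{\HS}^2\le Cn/\sigma$. Using \eqref{eq:frame} again, we get
\begin{equation}\label{eq:isotropy}
\big[\one\{i\in\cG\}\,|(\E_\sigma\tilde Q-I)\tilde v_i|^2\big]_\mu=o_\sigma(1).
\end{equation}

Conditionally on $y_\sigma$, we apply Lemma \ref{lem:delete} in $E^\perp$, with the Gaussian vector $g_\sigma/\sqrt\sigma$ and with
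\[
u_l=\tilde v_l,\qquad h_l=\sqrt{s\varphi_l''/(1-s)}\quad(l\in\cG),\qquad v=\tilde v_i,\qquad\delta=e^{-2\sigma}.
\]
By \eqref{eq:phi} and \eqref{eq:frame}, we may take $A=C$, independently of $\sigma$. By \eqref{eq:p-lower}, $\sum_lu_l\otimes u_l\le4e^\sigma I$. By \eqref{eq:phi}, the derivative of $h$ with respect to $y$ in a unit direction $e$ has squared norm at most $C\ip e{QSQe}\le C$. So we may take $B$ to depend only on $\sigma$, $\eps$ and $M$, and the lemma supplies $\gamma=\gamma(\sigma)$.

Let $q_i$ be the value of $\ip{\tilde v_i}{\tilde Q\tilde v_i}$ when the term $l=i$ is omitted from the definition of $\tilde Q$. Here $R_\varnothing=(1-s)\tilde Q$, so $|(1-s)z_0-\tilde v_i|\le C|(\E_\sigma\tilde Q-I)\tilde v_i|$. The lemma therefore gives
\[
q_i\le|v_i|^2+C\Big(\sqrt{\eta_i^\gamma}+|(\E_\sigma\tilde Q-I)\tilde v_i|+\delta\Big)
\]
for each $i\in\cG$, outside an event of conditional probability at most $\delta$. By \eqref{eq:p-lower}, $\E|\cG|\le Ce^\sigma n$. By \eqref{eq:apriori} and the Cauchy--Schwarz inequality, the exceptional events have $\mu$-mass at most $Ce^{-\sigma/2}$. Combining this with \eqref{eq:source} and \eqref{eq:isotropy}, we obtain
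\begin{equation}\label{eq:q}
[\one\{i\in\cG\}(q_i-1)_+]_\mu=o_\sigma(1).
\end{equation}

Finally, let $r_i:=\varphi_i''\ip{v_i}{(Q-Q_E)v_i}$. These numbers lie in $[0,2]$, and their sum is $\tr(S(Q-Q_E))\le2\dim E$. Hence $[r_i]_\mu=o_\sigma(1)$, again by the Cauchy--Schwarz inequality. For $i\in\cG$, the Sherman--Morrison formula and the bound $t\varphi_i''\le1$ give
\[
k_i-r_i\le\varphi_i''\ip{\tilde v_i}{\tilde Q\tilde v_i}
=\frac{q_i}{1/\varphi_i''+sq_i}\le\frac{1+(q_i-1)_+}{s+t}.
\]
By \eqref{eq:q} and \eqref{eq:frame}, we have $[(k_i-\frac1{s+t})_+]_\mu=o_\sigma(1)$. This quantity does not depend on $\sigma$, so it tends to zero. \qed

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BF87} I. B\'ar\'any and Z. F\"uredi, Computing the volume is difficult, \emph{Discrete Comput. Geom.} 2 (1987), 319--326.

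\bibitem{BF88} I. B\'ar\'any and Z. F\"uredi, Approximation of the sphere by polytopes having few vertices, \emph{Proc. Amer. Math. Soc.} 102 (1988), 651--659.

\bibitem{BH} J. D. Berman and K. Hanes, Volumes of polyhedra inscribed in the unit sphere in $E^3$, \emph{Math. Ann.} 188 (1970), 78--84.

\bibitem{BKT} G. Bonnet, Z. Kabluchko and N. Turchi, Phase transition for the volume of high-dimensional random polytopes, \emph{Random Structures Algorithms} 58 (2021), 648--663.

\bibitem{CP} B. Carl and A. Pajor, Gelfand numbers of operators with values in a Hilbert space, \emph{Invent. Math.} 94 (1988), 479--504.

\bibitem{Eldan} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \emph{Geom. Funct. Anal.} 23 (2013), 532--569.

\bibitem{Elekes} G. Elekes, A geometric inequality and the complexity of computing volume, \emph{Discrete Comput. Geom.} 1 (1986), 289--292.

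\bibitem{Toth} L. Fejes T\'oth, \emph{Regular Figures}, Macmillan, New York, 1964.

\bibitem{Gluskin} E. D. Gluskin, Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces, \emph{Math. USSR-Sb.} 64 (1989), 85--96.

\bibitem{GRS} Y. Gordon, S. Reisner and C. Sch\"utt, Umbrellas and polytopal approximation of the Euclidean ball, \emph{J. Approx. Theory} 90 (1997), 9--22.

\bibitem{Gruber} P. M. Gruber, Asymptotic estimates for best and stepwise approximation of convex bodies II, \emph{Forum Math.} 5 (1993), 521--538.

\bibitem{Hoehner} S. Hoehner, On maximum volume polytopes inscribed in the sphere, arXiv:2611.10777, 2026.

\bibitem{HL} S. Hoehner and J. Ledford, The maximum volume polytope with nine vertices inscribed in the sphere, arXiv:2608.04392, 2026.

\bibitem{HorvathLangi} \'A. G. Horv\'ath and Z. L\'angi, Maximum volume polytopes inscribed in the unit sphere, \emph{Monatsh. Math.} 181 (2016), 341--354; corrigendum, arXiv:2612.43501.

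\bibitem{HS} H. Huang and B. A. Slomka, Approximations of convex bodies by measure-generated sets, \emph{Geom. Dedicata} 200 (2019), 173--196.

\bibitem{KTT} Z. Kabluchko, D. Temesvari and C. Th\"ale, Expected intrinsic volumes and facet numbers of random beta-polytopes, \emph{Math. Nachr.} 292 (2019), 79--105.

\bibitem{Korotov} S. Korotov, Two conjectures of Fejes T\'oth on extremal volumes of four-polytopes, arXiv:2612.34312, 2026.

\bibitem{MS} P. Mankiewicz and C. Sch\"utt, On the Delone triangulation numbers, \emph{J. Approx. Theory} 111 (2001), 139--142.

\bibitem{MPV} M. M\'ezard, G. Parisi and M. A. Virasoro, \emph{Spin Glass Theory and Beyond}, World Scientific, 1987.

\bibitem{Miles} R. E. Miles, Isotropic random simplices, \emph{Adv. in Appl. Probab.} 3 (1971), 353--382.

\bibitem{Muller} J. S. M\"uller, Approximation of a ball by random polytopes, \emph{J. Approx. Theory} 63 (1990), 198--209.

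\bibitem{PSW} J. Prochno, C. Sch\"utt and E. M. Werner, Best and random approximation of a convex body by a polytope, \emph{J. Complexity} 71 (2022), 101652.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{TalagrandT2} M. Talagrand, Transportation cost for Gaussian and other product measures, \emph{Geom. Funct. Anal.} 6 (1996), 587--600.

\bibitem{TalagrandBook} M. Talagrand, \emph{Mean Field Models for Spin Glasses}, Vols. I and II, Springer, 2011.

\end{thebibliography}

\end{document}
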